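\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notations}[theorem]{Notations}
\newcommand{\epf}{\ensuremath{\diamondsuit}\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Codimension two subvarieties on hypersurfaces of low degree.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hartshorne conjectured (\cite{Ha}) that a smooth subvariety $X\subset\PP^n(\CC)$ of dimension greater than $2n/3$ is a complete intersection. In codimension two this is expected for all $n\geq 5$, provided $X$ is subcanonical: $\omega_X\simeq\oc_X(e)$. (For $n\geq6$ the condition is automatic, by the Barth--Larsen theorem.) Write $d$ for the degree of $X$, $s$ for the least degree of a hypersurface containing it, and $\Delta=(e+n+1)^2-4d$.

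Ran (\cite{Ran}) proved that $X$ is a complete intersection when $s\leq n-2$. Ellia and Franco (\cite{EF}) treated $s\leq4$ in $\PP^5$ and $s\leq5$ in $\PP^6$, and, building on \cite{HS}, $d\leq73$ in $\PP^6$. The best published bounds on $s$ that we know of are those of Ellia, Franco and Gruson (\cite{EFG}): $s\leq n$, and $s<3n/2$ when $n\geq11$. We prove the following (see Theorems \ref{Pn} and \ref{P5}).

\begin{theorem}\label{main}
Let $X\subset\PP^n$, $n\geq5$, be a smooth codimension two subvariety, subcanonical if $n=5$. Then $X$ is a complete intersection in each of the following cases:
\begin{enumerate}
\item $n=6$ and $s\leq10$; more generally, $n\geq6$ and $s\leq 2n-2$;
\item $n=5$ and $s\leq6$;
\item $s\leq n(n-3)/2$, and either $\Delta\geq0$ or $n\geq n_0$, where $n_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

We also show that $X$ is a complete intersection if $n\geq7$ and $d\leq107$, or if $n\geq6$, $\Delta\geq0$ and $d\leq207$ (Corollary \ref{deg}). The conjecture itself remains open, and we are unable to exclude $d=74$ in $\PP^6$.

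As in \cite{EF}, we study the zero scheme $Z$ of a section of least degree of the rank two bundle attached to $X$. For $\Delta<0$ and $n\geq6$, the inequalities and the arithmetic remarks of \cite{EFG} already suffice, and we only have to work them out. For $\Delta\geq0$ they give $s-1\geq(n-3)\sqrt{\deg Z}$. With Ran's bound $\deg Z\geq n-1$, this means $s\geq8$ in $\PP^6$ and a bound of order $n^{3/2}$ in general. The scheme $Z$ is then nowhere reduced, and such schemes are classified only in very low multiplicity (\cite{BF}, \cite{Ma}). Our main contribution is a quadratic bound which needs no classification:

\begin{theorem}\label{bundle}
Let $F$ be an indecomposable rank two bundle on $\PP^n$, $n\geq4$, with $c_1(F)\leq2$ and with a section vanishing in codimension two. Then $c_2(F)\geq(n-2)(n+4)/4$ if $n$ is even, and $c_2(F)\geq(n^2-1)/4$ if $n$ is odd.
\end{theorem}

The idea is to stratify $Z$ by the order of vanishing of the section. This order has to jump in codimension two, again and again, much as the secancy of lines does in \cite{Ran}; but a point of order $k$ contributes at least $k^2$ to the degree. Moreover, along a surface the orders of suitable local equations of $Z$ differ by at least three (Proposition \ref{gap}). This second fact is also the key to the case $n=5$.

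The use of the positivity of the tangent bundle along $Z$ goes back to Grauert and Schneider (\cite{GS}), and Lemma \ref{rank} below is essentially in Siu's preprint \cite[\S2]{Siu}. That preprint asserts that all unstable rank two bundles on $\PP^6$ split, which would settle the case $\Delta\geq0$, $n\geq6$. We do not rely on it: its \S4.2 claims that a desingularization of a simply connected variety is simply connected, and this fails for the cone over a smooth plane cubic.

\section{Generalities.}

\begin{notations}\label{notX}
\rm Let $X\subset\PP^n$, $n\geq5$, be smooth, subcanonical, of codimension two, and not a complete intersection. Set $c=e+n+1$ and $\nu=n-2$, and let $H$ be the hyperplane class. Serre's construction gives an indecomposable bundle $E$, with Chern classes $(c,d)$ and $E|_X=N_X$:
$$0\to\oc\to E\to\ic_X(c)\to0.$$
Put $m=\min(s,c)-1$ and $F=E(m+1-c)$. This is the first twist of $E$ with a non-zero section $\sigma$, so $\sigma$ vanishes on a non-empty scheme $Z$ of codimension two. We write
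$$\gamma=c_1(F)=2m+2-c,\qquad z=c_2(F)=\deg Z=d-(m+1)(m+1-\gamma).$$
Thus $\Delta=\gamma^2-4z$. If $a,b$ are the Chern roots of $F$, those of $E(-1)$ are $m-a$, $m-b$.
\end{notations}

We use Horrocks' splitting criteria (\cite{OSS}) freely; in particular $F$ remains indecomposable on every linear subspace of dimension at least two. The results of this section are variants of results of \cite{EFG} and \cite{HS}. Set
$$u_j=\frac{a(m-b)^j-b(m-a)^j}{a-b},$$
a polynomial in $m,\gamma,z$. For instance $u_3=m^3-z(3m-\gamma)$.

\begin{lemma}\label{pos}
\begin{enumerate}
\item $u_j\geq0$ for $0\leq j\leq\nu$.
\item If the restriction of $\sigma$ to a hyperplane $\Pi$ vanishes on a divisor of degree $t$, then $z\leq m^2-t(2m-\gamma)$.
\end{enumerate}
\end{lemma}

\pf If a bundle on a projective space has a non-zero section, so does its restriction to any subvariety $V$: differentiate the section by global vector fields as many times as its order along $V$.

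Let $V\subset X$ be irreducible of dimension $j$, with $h^0(F(-t)|_V)\neq0$. Since $N_X(-1)$ is globally generated, the tautological class $A$ on $\PP(E(-1)|_V)$ is nef. The class $A+(\gamma-m-t)H$ is effective. Intersecting it with $A^j$ gives $\mathsf s_j+(\gamma-m-t)\mathsf s_{j-1}\geq0$, where
$$\mathsf s_j=\frac{(m-b)^{j+1}-(m-a)^{j+1}}{a-b}$$
are the Segre classes of $E(-1)$. For $t=0$ this is (1). For $V$ a surface in $X\cap\Pi$ it is (2). \epf

\begin{lemma}\label{ineq}
\begin{enumerate}
\item If $\Delta\geq0$, then $\gamma<0$ and $m\geq(n-3)\sqrt z$.
\item If $\Delta<0$, then
$$m\geq\frac{\sqrt{-\Delta}}{2\pi}\Big(1-\frac1\nu\Big)(1+\sqrt\nu)^2\qquad\text{and}\qquad c-2\geq\sqrt{-\Delta}\,\cot\frac{\pi}{n-1}.$$
\end{enumerate}
\end{lemma}

\pf (1) If $\gamma>0$ then $F$ is stable, so $\Delta<0$ by \cite{Ba}. Hence $\gamma\leq-2\sqrt z$, and we can write $a=-\sqrt z\exp(-\nu\tau)$, $b=-\sqrt z\exp(\nu\tau)$ with $\tau\geq0$. The inequality $u_\nu\geq0$ reads $m\geq\sqrt z\,\sinh((\nu-1)\tau)/\sinh\tau$, the quotient being $\nu-1$ if $\tau=0$. This quotient is always at least $\nu-1$.

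(2) Write $a=\gamma/2+i\delta$ with $2\delta=\sqrt{-\Delta}$. Let $\varphi,\theta\in(0,\pi)$ be the arguments of $a$ and $m-b$. Then $m=\delta(\cot\varphi+\cot\theta)$ and $c-2=2\delta\cot\theta$. The numbers $u_j$ and $\mathsf s_j$ are positive multiples of $\sin(\varphi+j\theta)$ and $\sin((j+1)\theta)$, and they are non-negative for all $j\leq\nu$. Therefore $\varphi+\nu\theta\leq\pi$ and $(\nu+1)\theta\leq\pi$. The latter gives the second inequality.

Put $t=\nu\theta\in(0,\pi)$. The odd function $\psi(t)=1/t-\cot t$ has non-negative Taylor coefficients, so $\psi(\theta)\leq\psi(t)/\nu$. It follows that
$$\frac m\delta\geq\cot\theta-\cot t\geq\Big(1-\frac1\nu\Big)\Big(\frac{\nu+1}t-\cot t\Big).$$
The last factor decreases on $(0,\pi/2]$, so it is enough to bound it for $t\geq\pi/2$. There $\cot t\leq 1/t-1/(\pi-t)$, by the partial fraction expansion of the cotangent. So the factor is at least $\nu/t+1/(\pi-t)\geq(1+\sqrt\nu)^2/\pi$. \epf

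\begin{lemma}\label{arith}
\begin{enumerate}
\item If $\Delta=-4q$ then $12\mid q(q+1)$. If $\Delta=1-4q$ then $12\mid q(q+2)$.
\item If $n\geq6$ and $0<-\Delta<176$, then $-\Delta\in\{71,80,95,119,135,144\}$ and $n\leq11$.
\item If $\Delta<0$ and $n$ exceeds an absolute constant, then $-\Delta\geq n^6$.
\end{enumerate}
\end{lemma}

\pf By Riemann--Roch on $\PP^j$, the number $\binom{a+t}{j}+\binom{b+t}{j}$ is an integer for all $t\in\mathbf Z$ and $j\leq n$ (Schwarzenberger's conditions). Taking $j=4$ gives (1). Taking $j=6$ gives $360\mid q(q+1)(q+4)$ if $\Delta=-4q$, and $360\mid q(q+2)(q+6)$ if $\Delta=1-4q$. In the range of (2) this leaves $q=20,36$ in the first case and $q=18,24,30,34$ in the second.

Taking $j=p+1$ shows that $\Delta$ is a square (possibly zero) modulo every prime $p<n$; this is proved in \cite[\S3]{EFG}. Now $-71,-95,-135,-144$ are not squares modulo $7$, and $-80,-119$ are not squares modulo $11$. This proves (2).

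By \cite[Theorem 1.1]{Po}, for $N$ large, every non-trivial Dirichlet character modulo $N$ takes a value other than $0,1$ at two or more primes $p\leq N^{1/6}$. Applied to the Kronecker symbol $(\Delta/\cdot)$, this gives (3) when $-\Delta$ is large. Each of the finitely many remaining values of $\Delta$ is a non-residue modulo some prime, so it does not occur for $n$ large. \epf

\section{Codimension two subvarieties lying on hypersurfaces of low degree in $\PP^n$, $n\geq6$.}

\subsection{Preliminaries.}

\begin{notations}\label{notF}
\rm Let $F$ be any indecomposable rank two bundle on $\PP^n$, $n\geq4$, with Chern classes $(\gamma,z)$, and let $\sigma$ be a section whose zero scheme $Z$ has codimension two. Since $Z$ is not a linear space, $z\geq2$. We denote by $Z_k$ the closed set of points where $\sigma$ vanishes to order at least $k$. An irreducible subvariety $V\subset Z$ has \emph{order} $k$ if $V\subset Z_k$ and $V\not\subset Z_{k+1}$.

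Let $U=\CC^{n+1}$, so that $\Omega_{\PP^n}\subset U^*\otimes\oc(-1)$. If $V$ has order $k$, the leading term of $\sigma$ is a section of $\Sym^k\Omega_{\PP^n}\otimes F$ on $V$. It defines a map
$$\sigma_k:\Sym^kU\otimes\oc_V\to F(-k)|_V,$$
which vanishes exactly on $V\cap Z_{k+1}$.
\end{notations}

\begin{lemma}\label{bez}
Suppose that at a point $p$ the ideal of $Z$ has two generators of orders at least $k$ and $l$. Then $z\geq kl$. If $p$ is a general point of a component of $Z_{red}$, this component has multiplicity at least $kl$ in $Z$.
\end{lemma}

\pf The plane spanned by $p$ and a general line meets $Z$ in a finite scheme of length $z$, because the line misses $Z$. The length at $p$ is at least $kl$. \epf

\begin{lemma}\label{rank}
Let $V$ have order $k$. Assume that $\dim V\geq1$ and $\gamma<2k$, or that $\dim V\geq2$ and $\gamma\leq2$. Then $\sigma_k$ has rank at most one at every point. In particular $z\geq k(k+1)$.
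\end{lemma}

\pf Otherwise two sections of $F(-k)|_V$ have a non-zero determinant in $H^0(\oc_V(\gamma-2k))$. This forces $\gamma=2$, $k=1$, and $F(-1)|_V$ is trivial. As $\dim V\geq2$, we get $0=c_2(F(-1))=z-1$, which is false. For the last assertion, a suitable frame of $F$ at a point of $V$ gives generators of orders at least $k$ and $k+1$. \epf

\subsection{$Z_k$ has codimension at most $2k$.}

\begin{proposition}\label{chain}
If $\gamma\leq2$ and $2\leq2k\leq n$, then $Z_k$ is non-empty and $\dim Z_k\geq n-2k$.
\end{proposition}

\pf By induction on $k$, cutting with general linear spaces, it suffices to show that every irreducible projective surface $V\subset Z_k$ meets $Z_{k+1}$. If it does not, $\sigma_k$ has constant rank one by Lemma \ref{rank}. Its image is then a globally generated line subbundle $P$ of $F(-k)|_V$, and
$$(z-k\gamma+k^2)\deg V=c_2(F(-k)|_V)=P\cdot((\gamma-2k)H-P)\leq0.$$
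But $z-k\gamma+k^2\geq z-1+(k-1)^2>0$. \epf

\subsection{Along a surface, the two orders differ by at least three.}

\begin{notations}\label{notV}
\rm Let $V$ be a surface of order $k$ on which $\sigma_k$ has generic rank one. Choose a desingularization $\rho:\tilde V\to V$ such that the image $P$ of $\rho^*\sigma_k$ is invertible and its saturation $P(B)$ is a subbundle of $\rho^*F(-k)$. Let $Q$ be the quotient line bundle. Then $P$ is globally generated, $B$ is effective with support $\rho^{-1}(Z_{k+1})$, and
\begin{equation}\label{c1}
P+B+Q=(\gamma-2k)H.
\end{equation}
The surjection $\Sym^kU\otimes\oc\to P$ is a section $\phi$ of $P\boxtimes\oc(k)$ on $\tilde V\times\PP^n$. Its zero divisor $I$ contains no fibre $\{x\}\times\PP^n$, so every component of $I$ dominates $\tilde V$.
\end{notations}

\begin{lemma}\label{curve}
Let $L$ be a line bundle on $\tilde V$ such that $L\boxtimes\oc(j)$ has a non-zero section on the scheme $I$, for some $j$. Then there is an irreducible curve $C\subset\tilde V$ with $H\cdot C>0$, $B\cdot C\geq0$ and $L\cdot C\geq0$.
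\end{lemma}

\pf Let $I'$ be a maximal divisor with $0\leq I'<I$ on which the section vanishes, and let $I_1$ be a prime component of $I-I'$. By maximality we obtain a non-zero section of $(L\boxtimes\oc(j))(-I')$ on $I_1$. Write $\oc(I')=P'\boxtimes\oc(k')$. Since $I'$ contains no fibre $\{x\}\times\PP^n$, the coefficients of its equation generate $P'$.

As $\dim I_1=n+1$, a general point of $I_1$ lies on an irreducible curve $C\times\{q\}\subset I_1$. The section is non-zero on this curve, so $L\cdot C\geq P'\cdot C\geq0$. The other two inequalities hold because $C$ passes through a general point of $\tilde V$. \epf

\begin{proposition}\label{gap}
With notations as in \ref{notV}, let $p$ be a general point of $V$. Let $f,g$ generate the ideal of $Z$ at $p$, with $\mathrm{ord}\,f=k<\mathrm{ord}\,g$, and denote their homogeneous parts by $f_j,g_j$. Assume that $\gamma\leq2k$, or that $\gamma=2k+1$ and $f_k$ divides $g_{k+1}$. Then $g$ is congruent modulo $f$ to a function of order at least $k+3$. In particular $z\geq k(k+3)$.
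\end{proposition}

\pf Locally on $\tilde V$, using affine coordinates on $\PP^n$ and a trivialization of $F$, write
$$\sigma(\rho(x)+v)=f(x,v)\,e_1(x)+g(x,v)\,e_2(x).$$
Here $(e_1,e_2)$ is a frame of $\rho^*F$ such that $e_1$ spans $P(B+kH)$. Expand in $v$. Then $g_k=0$ and $f_k=\varepsilon\phi$, where $\varepsilon$ is an equation of $B$. Through $\Omega\subset U^*\otimes\oc(-1)$, a form of degree $j$ in $v$, multiplied by $e_2$, is a local section of $Q((k-j)H)\boxtimes\oc(j)$.

The following remark will let us glue such sections on $I$. Fix $x\notin B$. Let $J$ be the ideal of $Z$ at $\rho(x)$ and $\mm$ the maximal ideal, so that $J/\mm J$ is the fibre of $F^*$. Suppose that $g',g''\in J$ both represent $e_2^*$ and have order at least $j$. Then $g''-g'=\alpha f+\beta g'$ with $\alpha,\beta\in\mm$, whence $g''_j\equiv g'_j$ modulo $\phi$. So $g'_je_2$ modulo $\phi$ is independent of all choices. Moreover local sections on $I$ which agree off $B$ agree everywhere, since $I$ has no embedded components and no component over $B$.

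Thus the $g_{k+1}$ define a section of $Q(-H)\boxtimes\oc(k+1)$ on $I$. If it is non-zero, Lemma \ref{curve} and (\ref{c1}) give
$$(\gamma-2k-1)H\cdot C=(P+B)\cdot C+(Q-H)\cdot C\geq0,$$
so $\gamma\geq2k+1$. Under either hypothesis, then, this section is zero. Hence $g_{k+1}=h\phi$ with $h$ linear in $v$. The coefficients of $h$ are regular in $x$, because $\phi(x,\cdot)$ is never the zero form.

Off $B$, the function $g'=g-(h/\varepsilon)f$ represents $e_2^*$ and has order at least $k+2$. Its term
$$g'_{k+2}=g_{k+2}-hf_{k+1}/\varepsilon$$
has poles bounded by $B$. So the $g'_{k+2}$ define a section of $Q(B-2H)\boxtimes\oc(k+2)$ on $I$. If it were non-zero, Lemma \ref{curve} would give a curve with
$$(\gamma-2k-2)H\cdot C=P\cdot C+(Q+B-2H)\cdot C\geq0,$$
contrary to $\gamma\leq2k+1$. Therefore $g'_{k+2}=h'f_k$ off $B$, and $g'-h'f$ has order at least $k+3$. Lemma \ref{bez} gives the bound on $z$. \epf

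\subsection{Conclusion.}

\noindent\textbf{Proof of Theorem \ref{bundle}.} If $n=2k+2$, then $Z_k$ contains a surface by Proposition \ref{chain}. Its order is at least $k$, so Lemma \ref{rank} and Proposition \ref{gap} give $z\geq k(k+3)$. If $n=2k+1$, then $k\geq2$ and $Z_k$ contains a curve, so Lemma \ref{rank} gives $z\geq k(k+1)$. \epf

\begin{theorem}\label{Pn}
With notations as in \ref{notX}:
\begin{enumerate}
\item if $\Delta\geq0$, or if $n$ exceeds an absolute constant, then $s>m\geq n(n-3)/2$;
\item if $n\geq6$, then $s>m\geq2n-2$.
\end{enumerate}
\end{theorem}

\pf Suppose $\Delta\geq0$. By Lemma \ref{ineq} and Theorem \ref{bundle},
$$m\geq\tfrac12(n-3)\sqrt{n^2-1}>\tfrac12n(n-3)-1.$$
This gives (1), and also (2) for $n\geq7$. For $n=6$ we have $z\geq10$, so $m\geq3\sqrt{10}>9$.

Suppose $\Delta<0$ and $n\geq6$. We combine Lemmas \ref{ineq} and \ref{arith}. From $-\Delta\geq71$ we get:
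\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$n$ & 6 & 7 & 8 & 9 & 10 & 11\\ \hline
$m>$ & 9.05 & 11.23 & 13.29 & 15.27 & 17.19 & 19.07\\ \hline
\end{tabular}
\end{center}
For $n\geq12$ we have $-\Delta\geq176>16\pi^2$, so $m>2(1-1/\nu)(1+\sqrt\nu)^2>2\nu+1$. In every case $m>2n-3$. Finally, $m\geq\sqrt{-\Delta}\geq n^3$ for $n$ large. \epf

\section{Subcanonical threefolds in $\PP^5$ lying on a sextic hypersurface.}

\subsection{Multiple structures on linear spaces.}

In the next three lemmas the notations are those of \ref{notF}. The first is a standard computation on multiple curves (cf.\ \cite{BF}).

\begin{lemma}\label{line}
Let $Y$ be the section of $Z$ by a general $\PP^3$, and assume $Y\cap Z_2=\emptyset$, so that $Y$ is locally a divisor on a smooth surface. Let $Y_1$ be a line of multiplicity $r\geq2$ in $Y$, and let $\iota$ be the sum of the local intersection numbers of $Y_1$ with $Y-rY_1$. Let $\mu$ be the degree of the kernel $M$ of $d\sigma:N_{Y_1}\to F|_{Y_1}$. Then $\gamma-2=(r-1)\mu+\iota$.
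\end{lemma}

\pf The map $d\sigma$ has constant rank one, so its cokernel $T$ is invertible of degree $\gamma-2+\mu$. In local coordinates, $\ic_{Y_1}=(x,y)$ and $\ic_Y=(x,y^ru)$. Here $y$ generates $M^*$, and $y^ru$ generates $T^*\subset\ic_Y/\ic_Y\ic_{Y_1}$. Generically $\ic_{Y_1}^r\subset\ic_Y$, and this inclusion identifies $(M^*)^{\otimes r}$ with $T^*$. The functions $u|_{Y_1}$ therefore define a section of $T\otimes M^{-r}$, which has $\iota$ zeros. \epf

\begin{lemma}\label{const}
Assume that $Z_{red}$ is a linear space $\Lambda$ of order one, and that $\dim Z_3<n-4$ (that is, $Z_3=\emptyset$ if $n=4$). Then the Zariski tangent hyperplane to $Z$ at a general point of $\Lambda$ is constant.
\end{lemma}

\pf These hyperplanes contain $\Lambda$, so they define a rational map $\Lambda\dashrightarrow\PP^1$. If it is not constant, its base locus has dimension $n-4$, and we can choose a base point $p\notin Z_3$. Projection from a general line makes $Z$ finite and flat of degree $z$ over $\Lambda$. Let $(A_{p'},\mm)$ be the local algebra which is the fibre over $p'\in\Lambda$, and put $j=\lceil z/2\rceil$.

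For $p'\notin Z_2$ we have $A_{p'}\simeq\CC[t]/(t^z)$. The equation $\ell$ of the tangent hyperplane at $p'$ lies in $\mm^2$, so $\ell^j=0$ in $A_{p'}$. The point $p$ is in the closure of the general fibre of our rational map. By flatness, $\ell^j=0$ in $A_p$ for a general linear form $\ell$ vanishing on $\Lambda$. Hence $\mm^j=0$ in $A_p$.

Since $p\notin Z_3$, each $\mm^i/\mm^{i+1}$ has dimension at most two. The first and the last non-zero ones have dimension one, because $A_p$ is Gorenstein, and they are distinct because $z\geq2$. So $z\leq2j-2$, which is absurd. \epf

The case $z=4$ of the next lemma is in \cite{Fo}.

\begin{lemma}\label{P4}
If $n=4$ and $\gamma=-1$, then $z\neq4,6$.
\end{lemma}

\pf Suppose $z\in\{4,6\}$. Then $Z_3=\emptyset$ by Lemma \ref{bez}. By Proposition \ref{gap}, each component of $Z$ has order one and multiplicity at least four. So $Z_{red}$ is a plane $\Lambda=\{x=y=0\}$, and by Lemma \ref{const} we may take $x=0$ as the general tangent hyperplane.

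Let $pr:Z\to\Lambda$ be the projection forgetting $x,y$. Since $\omega_Z\simeq\oc_Z(-6)$, duality gives a map $\eta:pr_*\oc_Z\to\oc_\Lambda(3)$ such that the pairing $\eta(vw)$ is non-degenerate on every fibre $A_p$. Put $\eta_{ij}=\eta(x^iy^j)$, a form of degree $i+j+3$ on $\Lambda$.

Over the field $K$ of rational functions in the other three coordinates, the algebra is $K[y]/(y^z)$, and $x\equiv\kappa y^2$ modulo $y^3$ with $\kappa\in K$ homogeneous of degree $-1$. Give $x$ and $y$ the weights $2$ and $1$. Let $J_i\subset A_p$ be the ideal spanned by the monomials of weight at least $i$. Then $J_z=0$ for every $p$, and $\dim A_p/J_2\leq2$. Note that an ideal of $A_p$ on which $\eta$ vanishes is zero.

If $z=4$, let $p$ be a common zero of $\eta_{03}$ and $\eta_{11}$. Then $J_3=0$, so $J_2$ lies in the socle and $\dim A_p\leq3$, a contradiction.

If $z=6$, then $\eta_{05}\neq0$ and
$$\eta_{13}=\kappa\eta_{05},\qquad\eta_{21}=\kappa^2\eta_{05},\qquad\eta_{20}-2\kappa\eta_{12}+\kappa^2\eta_{04}=0.$$
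We claim that $\eta_{05},\eta_{13},\eta_{21}$ and $D=\eta_{20}\eta_{04}-\eta_{12}^2$ have a common zero $p$. If $\kappa=0$, take a zero of $\eta_{05}$ and $\eta_{12}$. Otherwise write $\kappa=\beta/\alpha$ with $\alpha,\beta$ coprime forms. Then $(\eta_{05},\eta_{13},\eta_{21})=u\,(\alpha^2,\alpha\beta,\beta^2)$ for a form $u$. If $u$ is not constant, take a zero of $u$ and $D$. If $u$ is constant, then $\alpha,\beta$ is a regular sequence of degrees $4,3$. The relation $\alpha^2\eta_{20}-2\alpha\beta\eta_{12}+\beta^2\eta_{04}=0$ then puts $\eta_{20},\eta_{12},\eta_{04}$ in the ideal $(\alpha,\beta)$, and we take a zero of $\alpha$ and $\beta$. This proves the claim.

At this point $J_5=0$. Since $D(p)=0$, some non-trivial combination $w$ of $x$ and $y^2$ is orthogonal to $J_2$. So $J_3+\CC w$ lies in $J_2^\perp$, which has dimension at most two. It follows that $\dim J_2\leq3$ and $\dim A_p\leq5$, a contradiction. \epf

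\subsection{Conclusion.}

\begin{theorem}\label{P5}
A smooth subcanonical threefold $X\subset\PP^5$ with $s\leq6$ is a complete intersection.
\end{theorem}

\pf Suppose not, and use the notations of \ref{notX}. The cases $s\leq5$ and $e\leq2$ are excluded by \cite{EFG} and \cite{BC} respectively. So $m=5$ and $\gamma=6-e\leq3$. The inequality $u_3\geq0$ reads $z(15-\gamma)\leq125$, and $\Delta<0$ if $\gamma>0$. With Lemma \ref{arith}(1) this leaves
$$\gamma=3,\ z\in\{6,8\};\qquad\gamma=2,\ z\in\{4,9\};\qquad\gamma\leq1,\ z\leq8.$$
As $z\leq9$, Proposition \ref{gap} gives $\dim Z_2\leq1$, and Lemma \ref{rank} gives $\dim Z_3\leq0$. Hence the section $Y$ of $Z$ by a general $\PP^3$ misses $Z_2$. The scheme $Z$ is connected and Cohen--Macaulay, hence connected in codimension one (\cite{Ha2}). So $Y$ is connected.

\medskip\noindent
\emph{Step 1. Let $W$ be a component of $Z_{red}$, of multiplicity $r$. Then $r\geq4$, or $\gamma=3$ and $r=2$.}

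At a general point of $W$ the ideal of $Z$ is $(x,y^r)$ in local coordinates. By Lemma \ref{rank} and Proposition \ref{gap}, only the case $\gamma=3$, $r=1$ remains to be excluded. In that case let $C\subset Y$ be the section of $W$, and let $\Gamma$ be its intersection with the rest of $Y$. By liaison, as in \cite{EF}, $\omega_C\simeq\ic_{\Gamma,C}\otimes\omega_Y$. Since $\omega_Y\simeq\oc_Y(-1)$, we get $\deg C+\deg\Gamma=2-2p_a(C)\leq2$. As $Y$ is connected and $z\geq6$, the curve $C$ is a line, and $W\simeq\PP^3$.

The determinant of $d\sigma:\oc_W^2\to F(-1)|_W$ is a non-zero linear form, so the cokernel is a line bundle on a plane. Thus $H^1_*(F|_W)=0$, and $H^2_*(F|_W)=0$ by duality. Then $F|_W$ splits, a contradiction.

\medskip\noindent
\emph{Step 2. $Z_{red}$ is not a linear space.}

Otherwise the tangent hyperplane is constant by Lemma \ref{const}. Then $\mu=1$ and $\iota=0$ in Lemma \ref{line}, so $\gamma=z+1$. This does not occur in our list.

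\medskip\noindent
\emph{Step 3. No hyperplane contains components of $Z_{red}$ of total degree at least two.}

Let $\Pi$ be such a hyperplane, and let $t\geq2$ be the degree of the divisorial part of the zero scheme of $\sigma|_\Pi$. By Lemma \ref{pos}, $z\leq25-t(10-\gamma)$.

If $\gamma=3$, this gives $t=2$. Then $F(-2)|_\Pi$ has $c_1=-1$, $c_2\in\{4,6\}$ and a section vanishing in codimension two, contrary to Lemma \ref{P4}.

If $\gamma\leq2$, Step 1 gives $8\leq z\leq5+2\gamma$, so $(\gamma,z)=(2,9)$. Then $Y$ consists of two incident lines, of multiplicities $4$ and $5$. Lemma \ref{line}, applied to the first, gives $0=3\mu+5$, which is impossible.

\medskip\noindent
\emph{Step 4. The remaining case.}

By Steps 2 and 3 and the connectedness of $Y$, some component $W$ of $Z_{red}$ spans $\PP^5$. Then $\deg W\geq3$, and Step 1 forces $\gamma=3$, $r=2$ and $\deg W\leq4$. Restrict $F$ and $\sigma$ to a general $\PP^4$, and apply the notations of \ref{notV} to the non-degenerate surface $V=W\cap\PP^4$, with $k=1$.

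We may assume that the Gauss map is a morphism on $\tilde V$. Then $N_V(-1)$ extends to a rank two quotient bundle $\mathcal N$ of $U\otimes\oc_{\tilde V}$. The surjection onto $P$ factors through $\mathcal N$; let $M$ be the kernel of $\mathcal N\to P$. The Gauss map is defined by the class $G=P+M$, and $P\cdot M=c_2(\mathcal N)\geq0$.

The section defined by $g_2$ in the proof of Proposition \ref{gap} is a quadratic form on $\ker(U\otimes\oc\to P)$, with values in $Q(-H)$. At a general point the ideal of $Z$ is $(x,y^2)$, so this form is non-zero and factors through $M$. Hence $Q-H-2M$ is the class of an effective divisor $R$, and (\ref{c1}) becomes
$$P+B+2M+R=0,\qquad\text{that is,}\qquad P=2G+B+R.$$
In the first equation every term has non-negative intersection with $P$. It follows that $P\cdot B=P\cdot G=0$. The second gives $P\cdot H\geq2G\cdot H>0$, since $V$ is not a plane. So the general members of the base point free system $|P|$ are non-empty, miss $B$, and are contracted by the Gauss map.

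A surface with degenerate Gauss map, other than a plane, is a cone or the tangent developable of a curve, and the general fibre of the Gauss map is a ruling (\cite[\S2]{GH}). We have just shown that the general ruling of $V$ misses $Z_2$. If $V$ were a cone, its vertex would have embedding dimension four, and so would lie in $Z_2$. Thus $V$ is the tangent developable of a curve spanning $\PP^4$. This curve has degree at least four, and $V$ is singular along it. But the general hyperplane section of $V$ is an integral, non-degenerate space curve of degree at most four, so it has at most one singular point. This contradiction ends the proof. \epf

\section{Low degrees in $\PP^6$ and $\PP^7$.}

\begin{corollary}\label{deg}
Let $X\subset\PP^n$, $n\geq6$, be a smooth codimension two subvariety which is not a complete intersection.
\begin{enumerate}
\item If $\Delta\geq0$ (for instance if $X$ is numerically a complete intersection), then $d\geq208$.
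\item If $d\leq107$, then $n=6$ and $d\in\{74,84,90,96,101\}$.
\end{enumerate}
\end{corollary}

\pf General linear sections preserve $c$, $d$ and $\Delta$, so we first take $n=6$. If $\Delta\geq0$, then $z\geq10$, $\gamma\leq-7$ and $m\geq10$. Hence $d\geq10+11\cdot18=208$.

Let $d\leq107$. Then $\Delta<0$ and $c^2-\Delta\leq428$. Lemma \ref{ineq} gives $(c-2)^2\geq-(1+2/\sqrt5)\Delta$. With Lemma \ref{arith}, the possibilities are:
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$d$ & 74 & 84 & 90 & 96 & 101\\ \hline
$c$ & 15 & 16 & 17 & 17 & 18\\ \hline
$-\Delta$ & 71 & 80 & 71 & 95 & 80\\ \hline
\end{tabular}
\end{center}
It remains to exclude these for $n=7$. There Lemma \ref{ineq} gives $(c-2)^2\geq-3\Delta$, which leaves $d=90$ and $d=101$. If $\alpha,\beta$ are the Chern roots of $E$, then
$$\chi(\ic_X(c-7))=\chi(E(-7))=\binom\alpha7+\binom\beta7,$$
and this equals $44$ and $9$ respectively. Since $\oc_X(c-7)\simeq\omega_X(1)$, Kodaira vanishing gives $h^i(\ic_X(c-7))=0$ for $i\geq2$. Therefore $s\leq c-7\leq11$, whereas $s\geq13$ by Theorem \ref{Pn}. \epf

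\end{document}
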